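\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\title{Universality of Distributive Lattices and Heyting Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\up}{{\uparrow}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Given a countable directed graph $G$, we construct a distributive lattice that is effectively bi-interpretable with $G$ once a single automorphism-invariant element is named.
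We show that this constant cannot be dropped.
We also show that a variety of Heyting algebras can code all graphs in this way exactly when it is not generated by chains.
In particular, there are distributive lattices and Heyting algebras of every finite computable dimension.
Our work positively answers the question of Bazhenov, Frolov, Kalimullin and Melnikov of whether distributive lattices are universal in the sense of Hirschfeldt, Khoussainov, Shore and Slinko.
\end{abstract}

\maketitle

\section{Introduction}

One goal of computable structure theory is to understand how the algebra of a structure limits its algorithmic behavior.
A basic test is the \textit{computable dimension}, the number of computable copies up to computable isomorphism.
Structures of dimension $1$ are called \textit{computably categorical}.
Goncharov \cite{Gon80} showed that every finite dimension occurs, and many other unexpected behaviors have been found since.
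For instance, computable categoricity is $\Pi^1_1$-complete \cite{DKL15}, and it can be lost and regained as the oracle grows \cite{DHTM21}.
Recently, Gonzalez, Valenzuela Morales and Villano \cite{GVV26} showed that any given noncomputable c.e.\ oracle can switch it in either direction.
Such examples are usually graphs built for the purpose, so one wants to know which familiar classes contain them.

Some classes contain all of them.
Hirschfeldt, Khoussainov, Shore and Slinko \cite{HKSS02} proved that partial orders, lattices, integral domains and $2$-step nilpotent groups can imitate the degree spectrum and the effective dimensions of any graph.
We call such classes \textit{HKSS-complete}.
Fields were added to the list in \cite{MPSS18}.
A structural form of this property is given by effective bi-interpretability \cite{Mon14,HTMMM17}.
We call a class \textit{universal} if every countably infinite directed graph is effectively bi-interpretable with some member of the class, expanded by finitely many constants.
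Every countable structure is effectively bi-interpretable with a graph (see \cite{Mon21}), so considering only graphs loses nothing.
Other classes are much tamer.
A computable linear order or Boolean algebra has dimension $1$ or $\omega$ \cite{GD80,Rem81}.

Distributive lattices lie between the two groups.
They include the linear orders and the Boolean algebras, while the lattices used in \cite{HKSS02} are not distributive.
Their effective theory, and that of Heyting algebras, was studied by Turlington \cite{Tur10}.
Bazhenov, Frolov, Kalimullin and Melnikov \cite{BFKM17} built a distributive lattice with copies in exactly the nonzero degrees, and a computably categorical one that is not relatively $\Delta^0_2$-categorical.
They left open whether the class is HKSS-complete.
The closest later results that we know of enlarge the language.
Bazhenov proved HKSS-completeness for Boolean algebras with a contact relation \cite{Baz19}, and for Heyting algebras with predicates for the atoms and the coatoms \cite{Baz23}.
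To our knowledge, not even a distributive lattice or a Heyting algebra of dimension $2$ was known in the unexpanded language.

Our first main result settles the problem for lattices in the language $\{\wedge,\vee\}$.
We call an element \textit{invariant} if every automorphism fixes it.

\begin{theorem}\label{thm:lattice}
Every countably infinite directed graph is effectively bi-interpretable with a structure $(L,m)$, where $L$ is a distributive lattice and $m$ is an invariant element of $L$.
The constant is necessary: some computable directed graph is not effectively bi-interpretable with any distributive lattice.
\end{theorem}

For Heyting algebras we determine exactly which varieties are universal.
A variety is \textit{linear} if it satisfies $(x\to y)\vee(y\to x)=1$.
These are the varieties generated by chains, and their members are called \textit{G\"odel algebras}.

\begin{theorem}\label{thm:heyting}
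A variety of Heyting algebras is universal if and only if it is not linear.
In a variety that is not linear, one invariant constant suffices.
In the variety of all Heyting algebras, no constant is needed.
\end{theorem}

Idziak and Idziak \cite{II88} found the same dividing line for the decidability of the theory of the finite members of a variety.

An invariant constant does not affect the computability-theoretic properties of a structure, so the theorems answer the question of \cite{BFKM17}.

\begin{corollary}\label{cor:hkss}
Let $\K$ be the class of distributive lattices, or a variety of Heyting algebras that is not linear.
For every countably infinite directed graph $G$ there are $\M\in\K$ and an injection $u\mapsto[u]$ from $G$ to $\M$ with the following properties.
\begin{enumerate}
\item The same oracles compute copies of $G$ and copies of $\M$.
\item For all $X\leq_T Y$, the structures $G$ and $\M$ have the same number of $X$-computable copies up to $Y$-computable isomorphism. The same holds for $(G,u)$ and $(\M,[u])$, for each $u\in G$.
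\item If $G$ has a computable copy and $S\subseteq G$, then the relations $S$ and $\{[u]:u\in S\}$ have the same degree spectrum, and one is intrinsically c.e.\ if and only if the other is.
\end{enumerate}
Thus $\K$ is HKSS-complete.
\end{corollary}

\begin{corollary}\label{cor:examples}
Each such class $\K$ has members of every finite computable dimension, and the index set of its computably categorical members is $\Pi^1_1$-hard.
For every noncomputable c.e.\ set $D$, it has a computable member that is computably categorical but not computably categorical relative to $D$, and one for which the reverse holds.
\end{corollary}

Our use of loops resembles the way in which components are recognized in \cite{GVV26}.
The graphs there, like the earlier ones in \cite{DHTM21}, are made of \textit{daisies}: centers with loops attached, in \cite{GVV26} possibly infinitely many.
A copy can confirm that a loop is present, but never that it is absent.
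A center is therefore pinned down by a loop that its rival lacks, and this control is erased by \textit{homogenizing} the two, that is, by giving each the loops of the other.
Like \cite{GVV26}, we use daisies with infinitely many petals.
We do not use its permitting argument, which enters only through the last part of Corollary \ref{cor:examples}.

Two new difficulties arise in a distributive lattice.
The first is that homogenization happens by itself.
The lattice has elements for sets of vertices as well as for vertices, and under the obvious coding a set of centers has the loops of all of its members.
The predicates for atoms in \cite{Baz23} rule out such impostors by decree.
We instead reverse the effect, so that a set has only the neighbors that its members share.
Lying on a loop then becomes an existential certificate of being a single vertex.
The relation that we use for this plays the same role as the complement of a contact relation in \cite{Baz19}, but here it has to be defined from the algebraic operations.
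The second difficulty is that both classes have large supplies of finite substructures with many symmetries.
This is what forces the constant in Theorem \ref{thm:lattice} and the exception in Theorem \ref{thm:heyting}.

For background on computable structures see \cite{Mon21}, and for lattices and Heyting algebras see \cite{BD74,CZ97}.

There are three further sections.
Section 2 sets up the coding and proves Theorem \ref{thm:lattice}.
Section 3 proves Theorem \ref{thm:heyting} and the two corollaries.
Section 4 lists some remaining questions.

\section{Theorem 1.1}

\begin{theorem}
Every countably infinite directed graph is effectively bi-interpretable with a distributive lattice expanded by one invariant constant, and this fails without the constant.
\end{theorem}

\subsection{Notation and definitions}
All copies of structures have domain $\omega$.
A directed graph is a set with an arbitrary binary relation.
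For a poset $Q$, we write $\Up(Q)$ for the lattice of upward closed subsets of $Q$, and $\up q$ for $\{q':q'\geq q\}$.
By Birkhoff's theorem, every finite distributive lattice has the form $\Up(Q)$ for a finite $Q$, and its automorphisms are exactly those induced by automorphisms of $Q$.
Finitely generated distributive lattices are finite.

A \textit{computable functor} from $\A$ to $\B$ is a functor $\Phi$ from the copies of $\A$ to the copies of $\B$, with isomorphisms as morphisms, that is given by two Turing operators.
One computes $\Phi(\A')$ from $\A'$.
The other computes $\Phi(g)$ from $g:\A'\to\A''$ together with $\A'$ and $\A''$.
By the theorem of Harrison-Trainor, Melnikov, Miller and Montalb\'an \cite{HTMMM17}, $\A$ and $\B$ are \textit{effectively bi-interpretable} if and only if there are computable functors $\Phi$ from $\A$ to $\B$ and $\Psi$ from $\B$ to $\A$, and uniformly computable natural isomorphisms
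\[
\eta_{\A'}:\A'\to\Psi\Phi(\A'),\qquad \varepsilon_{\B'}:\B'\to\Phi\Psi(\B'),
\]
such that $\Phi(\eta_{\A'})=\varepsilon_{\Phi(\A')}$ and $\Psi(\varepsilon_{\B'})=\eta_{\Psi(\B')}$.
We work with this formulation throughout.

A computable structure $\A$ is \textit{uniformly computably categorical} if one Turing operator computes, from any copy of $\A$, an isomorphism from that copy to $\A$.
In this case the automorphism orbit of every tuple in $\A$ is defined by an existential formula without parameters (\cite{Ven92}; see \cite[Chapter III]{Mon21}).

We now define the graph that will be coded.
Let $G=(\omega,R)$ be a directed graph.
The undirected graph $\Gamma(G)$ has a vertex $u$, called a \textit{center}, for each $u\in G$.
For each ordered pair $(u,v)$, where $u=v$ is allowed, we add
\begin{itemize}
\item a cycle $u=p_0,p_1,\dots,p_5$ of length $6$, the \textit{petal} of $(u,v)$, and
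\item a path $p_2=q_0,q_1,\dots,q_\ell=v$, the \textit{stem} of $(u,v)$, where $\ell=6$ if $R(u,v)$ holds and $\ell=8$ otherwise.
\end{itemize}
The vertices $p_1,\dots,p_5,q_1,\dots,q_{\ell-1}$ are new for each pair.
So each center carries a daisy with infinitely many petals, and each petal is tied by its stem to a center.
The graph is bipartite.
Its parts are the set $A$ of vertices with even subscripts, which includes the centers, and the set $B$ of vertices with odd subscripts.
An isomorphism $g:G\to G'$ induces an isomorphism $\Gamma(g):\Gamma(G)\to\Gamma(G')$.

\subsection{Requirements}\label{sec:requirements}
In both sections we build, for each directed graph $G$ on $\omega$, a structure $\C(G)$ in a fixed finite language and an injection $x\mapsto[x]$ from $\Gamma(G)$ to $\C(G)$.
We meet four requirements.
\begin{itemize}
\item[$R_1$:] The structure $\C(G)$, the map $x\mapsto[x]$ and the range of this map are computable from $G$, uniformly.
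\item[$R_2$:] There are existential formulas, independent of $G$, that define in $\C(G)$ the set of all $[x]$ and the set of all pairs $([x],[y])$ with $x$ adjacent to $y$.
\item[$R_3$:] Given $z\in\C(G)$, we can find, uniformly in $G$, vertices $x_1,\dots,x_k$ and an existential formula $\theta$ such that $z$ is the only solution of $\theta(z,[x_1],\dots,[x_k])$.
\item[$R_4$:] For each isomorphism $h:\Gamma(G)\to\Gamma(G')$ there is an isomorphism $\C(G)\to\C(G')$ that sends $[x]$ to $[h(x)]$ for all $x$.
\end{itemize}
Notice that $R_2$ asks only for positive information about $\Gamma(G)$.

\subsection{Informal description of the construction}
The difficult requirement is $R_2$.
The obvious attempt is to order $A\cup B$ by putting $a<b$ when $a$ and $b$ are adjacent, and to take a lattice of upward closed sets.
An existential formula sees only a finite sublattice.
This corresponds to a quotient of the poset in which vertices are merged into blocks, and a block is adjacent to whatever any one of its members is adjacent to.
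Merging two centers therefore produces a block with the petals of both.
The two daisies have been homogenized, and the petals cannot show that the block is more than one vertex.

We instead put $a<b$ when $a$ and $b$ are \textit{not} adjacent.
Now a block in $A$ and a block in $B$ can be incomparable only if every member of the first is adjacent to every member of the second.
Thus a block loses neighbors as it grows.
Every vertex of $\Gamma(G)$ lies on a loop, and so has two neighbors.
All loops are long, so no two vertices share two neighbors.
A block with two neighbors must then be a single vertex.

\subsection{Formal construction}
Say that $S\subseteq A$ and $T\subseteq B$ are \textit{joined} if every vertex of $S$ is adjacent to every vertex of $T$.
This holds trivially if either set is empty.
Let
\[
L(G)=\{(S,T): S\subseteq A\text{ and }T\subseteq B\text{ are finite and joined}\},
\]
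with the operations
\begin{align*}
(S,T)\wedge(S',T')&=(S\cap S',\,T\cup T'),\\
(S,T)\vee(S',T')&=(S\cup S',\,T\cap T').
\end{align*}
If $(S,T)$ and $(S',T')$ are joined pairs, then so are the two pairs on the right.
Hence $L(G)$ is a sublattice of the product of the lattice of finite subsets of $A$ with the dual of the lattice of finite subsets of $B$.
In particular, it is distributive.
Put
\[
m=(\emptyset,\emptyset),\qquad [a]=(\{a\},\emptyset)\ \text{ for }a\in A,\qquad [b]=(\emptyset,\{b\})\ \text{ for }b\in B,
\]
and let $\C(G)=(L(G),m)$.

\subsection{Verification}
We start with the properties of $\Gamma(G)$.

\begin{lemma}\label{lem:graph}
The graph $\Gamma(G)$ has the following properties.
\begin{enumerate}
\item It has no cycle of length $4$. Each vertex has at least two neighbors, and has infinitely many non-neighbors in the opposite part.
\item The centers are exactly the vertices with at least four neighbors.
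\item Let $u,v$ be centers and $\ell\in\{6,8\}$. Suppose that $u=p_0,\dots,p_5$ is a cycle, and that $p_2=q_0,\dots,q_\ell=v$ is a path whose interior vertices are not on this cycle. Then these are the petal and the stem of $(u,v)$, with their original numbering.
\end{enumerate}
\end{lemma}
\begin{proof}
The interior vertices of a stem have degree $2$.
So a cycle that uses an edge of a stem uses the whole stem, together with at least two edges of the corresponding petal, and has length at least $8$.
A cycle that uses no edge of a stem is a petal.
Thus there are no $4$-cycles, and the $6$-cycles are exactly the petals.
Centers have infinite degree, the vertices $p_2$ have degree $3$, and all other vertices have degree $2$.
A center has no neighbors on the petals of the other centers.
This gives (1) and (2).

In (3), the cycle must be the petal of some pair $(u,v')$.
The given vertex $p_2$ is not a center and has a neighbor off the cycle.
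So it is the vertex of degree $3$ on this petal, which fixes the numbering of the cycle.
The path then has to follow the stem of $(u,v')$.
If $\ell$ were smaller than the length of this stem, then $q_\ell$ would not be a center.
If $\ell$ were larger, then $q_6$ and $q_8$ would be distinct centers with a common neighbor, and there are no such centers.
So the path is the stem, and $v'=v$.
\end{proof}

\begin{lemma}\label{lem:latticereq}
The structures $(L(G),m)$ meet $R_1$ through $R_4$.
\end{lemma}
\begin{proof}
Using $G$, we can decide whether two finite sets are joined.
Listing the joined pairs gives $R_1$.
An isomorphism $\Gamma(G)\to\Gamma(G')$ preserves centers by Lemma \ref{lem:graph}(2), so it preserves the two parts.
This gives $R_4$.

The elements above $m$ are the pairs $(S,\emptyset)$, and the elements below $m$ are the pairs $(\emptyset,T)$.
For $z=(S,T)$ we have $z\vee m=(S,\emptyset)$ and $z\wedge m=(\emptyset,T)$.
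So $z$ is the only solution of
\[
z\vee m=m\vee\bigvee_{a\in S}[a]\quad\text{and}\quad z\wedge m=m\wedge\bigwedge_{b\in T}[b],
\]
which gives $R_3$.

For $R_2$, consider the existential formula
\[
J(x,y):\quad \exists z\,(z\vee m=x\text{ and }z\wedge m=y).
\]
It holds exactly when $x=(S,\emptyset)$ and $y=(\emptyset,T)$ for joined sets $S$ and $T$.
We claim that $x=[a]$ for some $a\in A$ if and only if
\begin{equation}\label{eq:vertex}
x>m\quad\text{and}\quad\exists y\,\exists y'\,\bigl(m>y'>y\text{ and }J(x,y)\bigr).
\end{equation}
Indeed, \eqref{eq:vertex} says that $x=(S,\emptyset)$, where $S$ is nonempty and is joined to a set with at least two elements.
Every singleton has this property, because every vertex has two neighbors.
No larger set has it, because there are no $4$-cycles.
Symmetrically, $y=[b]$ for some $b\in B$ if and only if $y<m$ and there are $x>x'>m$ with $J(x,y)$.
Finally, $a\in A$ and $b\in B$ are adjacent if and only if $J([a],[b])$ holds.
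\end{proof}

\begin{lemma}\label{lem:invariant}
The element $m$ is invariant in $L(G)$.
\end{lemma}
\begin{proof}
We show that $m$ is the only element $z$ such that every interval with $z$ as an endpoint is a complemented lattice.
An interval with endpoint $m$ is isomorphic to the power set of a finite set, so $m$ has this property.

Let $z=(S,T)$ with $T\neq\emptyset$.
Choose $b\in T$ and a vertex $a\in A$ that is not adjacent to $b$.
Then $a\notin S$.
In the interval from $z$ to $(S\cup\{a\},\emptyset)$, a complement of $(S,\emptyset)$ would have to be $(S\cup\{a\},T)$.
This pair is not joined, so there is no complement.

If $S\neq\emptyset$, choose $a\in S$ and a vertex $b\in B$ that is not adjacent to $a$.
In the same way, $(\emptyset,T)$ has no complement in the interval from $(\emptyset,T\cup\{b\})$ to $z$.
\end{proof}

The next lemma collects standard consequences of bi-interpretability.
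We use it for the negative parts of both theorems.

\begin{lemma}\label{lem:transfer}
Let $\A$ be computable and uniformly computably categorical, and let $\B$ be effectively bi-interpretable with $\A$.
\begin{enumerate}
\item $\Aut(\B)\cong\Aut(\A)$.
\item The orbit of each tuple in $\B$ is defined by an existential formula without parameters.
\item If every element of $\A$ has a finite orbit, then so does every element of $\B$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\B=\Phi(\A)$, so that $\B$ is computable.
Since $\Phi$ is an equivalence of categories, $g\mapsto\Phi(g)$ is an isomorphism from $\Aut(\A)$ to $\Aut(\B)$.

Given a copy $\B'$ of $\B$, we can uniformly compute an isomorphism $g:\Psi(\B')\to\A$.
Then $\Phi(g)\circ\varepsilon_{\B'}$ is an isomorphism from $\B'$ to $\B$.
So $\B$ is uniformly computably categorical, and (2) follows.

For (3), let $z\in\B$.
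The computation of $\Phi(\mathrm{id})(z)=z$ reads only finitely many values of $\mathrm{id}$.
Hence there is a finite $E\subseteq\A$ such that $\Phi(g)$ fixes $z$ whenever $g$ fixes $E$ pointwise.
These $g$ form a subgroup of finite index, so the orbit of $z$ is finite.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $G_0$ be the disjoint union of one directed cycle of each prime length.
No distributive lattice is effectively bi-interpretable with $G_0$.
\end{lemma}
\begin{proof}
The graph $G_0$ is uniformly computably categorical, since we can search for each cycle.
Its orbits are finite, and it has automorphisms of every prime order.
Suppose that a distributive lattice $L$ is effectively bi-interpretable with $G_0$.
We apply Lemma \ref{lem:transfer}.

First we show that every finite distributive lattice embeds in $L$.
Let $p$ be a prime, and let $\sigma\in\Aut(L)$ have order $p$.
Take an element moved by $\sigma$.
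Its images under the powers of $\sigma$ generate a finite sublattice $\Up(Q)$ on which $\sigma$ acts with order $p$.
So $\sigma$ has an orbit $O\subseteq Q$ of size $p$.
A finite orbit in a poset is an antichain.
Let $O^+$ be the set of points of $Q$ strictly above some point of $O$.
The sets $Y\cup O^+$, for $Y\subseteq O$, form a sublattice isomorphic to the power set of $O$.
As $p$ is arbitrary and every finite distributive lattice embeds in a finite power set, the claim follows.

Now let $z\in L$, and let $\phi$ be an existential formula that defines the orbit of $z$.
Then $\phi(z)$ holds in some finite sublattice $L_0$.
Embed $L_0\times\{0,1\}$ in $L$.
The maps $y\mapsto(y,0)$ and $y\mapsto(y,1)$ are lattice embeddings, so the images of $(z,0)$ and $(z,1)$ both satisfy $\phi$ in $L$.
These are distinct comparable elements of the orbit of $z$.
That is impossible, because the orbit is finite.
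\end{proof}

It remains to see that the requirements are enough.

\begin{lemma}[Main Verification Lemma]\label{lem:main1}
If $\C$ meets $R_1$ through $R_4$, then $G$ and $\C(G)$ are effectively bi-interpretable for every directed graph $G$ on $\omega$.
\end{lemma}
\begin{proof}
We refer to the elements $[u]$, for $u\in G$, as the centers of $\C(G)$.
We first observe the following.
\begin{quote}
$(*)$ Two isomorphisms from $\C(G)$ to the same structure that agree on the centers are equal.
\end{quote}
Indeed, by $R_2$ an automorphism of $\C(G)$ that fixes the centers induces an automorphism of $\Gamma(G)$.
This fixes every vertex by Lemma \ref{lem:graph}(3).
So the automorphism is the identity by $R_3$.

Let $\Phi(G')=\C(G')$ for each copy $G'$ of $G$.
For $g:G'\to G''$, let $\Phi(g)$ be the isomorphism that $R_4$ provides for $\Gamma(g)$.
By $(*)$, it is unique and $\Phi$ is a functor.
To compute $\Phi(g)(z)$, find $\theta$ and $x_1,\dots,x_k$ for $z$ as in $R_3$, and search in $\C(G'')$ for the solution of $\theta$ with the parameters $[\Gamma(g)(x_i)]$.

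Now let $\M$ be a copy of $\C(G)$.
The formulas of $R_2$ define in $\M$ a graph $\Gamma^\M\cong\Gamma(G)$.
We can enumerate its vertices and edges from $\M$.
By Lemma \ref{lem:graph}(2), we can therefore list its centers without repetition as $c_0,c_1,\dots$.
For each pair $(i,j)$, search for a cycle through $c_i$ and a path to $c_j$ as in Lemma \ref{lem:graph}(3).
There is exactly one such configuration.
Put an edge from $i$ to $j$ in $\Psi(\M)$ if and only if its path has length $6$.
Then $\Psi(\M)$ is a copy of $G$, uniformly computable from $\M$.
An isomorphism $f:\M\to\M'$ maps the centers $c_i$ of $\M$ onto the centers $c'_j$ of $\M'$.
Let $\Psi(f)(i)=j$ when $f(c_i)=c'_j$.
This makes $\Psi$ a computable functor.

The same search computes an isomorphism $\iota:\Gamma(\Psi(\M))\to\Gamma^\M$ with $\iota(i)=c_i$.
There is an isomorphism $\delta_\M:\C(\Psi(\M))\to\M$ with $\delta_\M([x])=\iota(x)$ for all $x$.
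To see this, identify $\M$ with $\C(G)$ by any isomorphism and apply $R_4$ to $\iota$.
By $R_3$, the map $\delta_\M$ is uniformly computable from $\M$, just as $\Phi(g)$ was.
Let $\varepsilon_\M=\delta_\M^{-1}$.
Let $\eta_{G'}(u)$ be the position of $[u]$ in the list of centers of $\C(G')$.
Then $\eta_{G'}$ is a uniformly computable isomorphism from $G'$ to $\Psi\Phi(G')$.

Four equations remain to be checked:
\begin{align*}
\Psi\Phi(g)\circ\eta_{G'}&=\eta_{G''}\circ g, & \Psi(\varepsilon_\M)&=\eta_{\Psi(\M)},\\
\Phi\Psi(f)\circ\varepsilon_\M&=\varepsilon_{\M'}\circ f, & \Phi(\eta_{G'})&=\varepsilon_{\Phi(G')}.
\end{align*}
In the first, both sides send $u$ to the position of $[g(u)]$.
In the second, both sides send $i$ to the position of $[i]$.
In the third, both sides send $c_i$ to $[\Psi(f)(i)]$.
In the fourth, both sides send $[u]$ to $[\eta_{G'}(u)]$.
The last two equations now follow from $(*)$.
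\end{proof}

Theorem \ref{thm:lattice} follows from Lemmas \ref{lem:latticereq}, \ref{lem:invariant}, \ref{lem:constant} and \ref{lem:main1}.

\section{Theorem 1.2}

We now turn to Heyting algebras.
The lattice $L(G)$ cannot be reused, since the algebra must be closed under implication and this operation must be computable.

\begin{theorem}
A variety of Heyting algebras that is not linear is universal, with at most one invariant constant, and the variety of all Heyting algebras is universal without constants.
No linear variety is universal.
\end{theorem}

\subsection{Notation and definitions}
The language is $\{\wedge,\vee,\to,0,1\}$, and $\neg x$ abbreviates $x\to0$.
An element $x$ is \textit{regular} if $\neg\neg x=x$.
For any poset $Q$, the lattice $\Up(Q)$ is a Heyting algebra in which
\[
U\to V=\{q:\up q\cap U\subseteq V\}.
\]
We use three standard facts \cite{BD74,CZ97}.
\begin{itemize}
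\item If $\pi:P\to Q$ is onto and $\pi(\up p)=\up\pi(p)$ for all $p$, then $\pi^{-1}$ embeds the Heyting algebra $\Up(Q)$ in $\Up(P)$.
\item For each $p\in P$, the map $U\mapsto U\cap\up p$ is a homomorphism from $\Up(P)$ to $\Up(\up p)$.
\item In a subdirectly irreducible Heyting algebra, $x\vee y=1$ implies that $x=1$ or $y=1$.
\end{itemize}
We also use that finitely generated G\"odel algebras are finite, and that a finite G\"odel algebra has the form $\Up(Q)$, where every $\up q$ is a chain (see \cite{Hor69,CZ97}).

For a Heyting algebra $H$, let $H_\bot$ be obtained by adding a new least element $\bot$.
In $H_\bot$, implication between elements of $H$ is unchanged, $\bot\to x=1$ for all $x$, and $x\to\bot=\bot$ for $x\in H$.
Let $H_5$ be the five-element algebra $\Up(Q)$, where $Q$ consists of one point below two incomparable points.
Let $H_6=(H_5)_\bot$.

\subsection{Formal construction}
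For an undirected graph $\Delta$, let $P(\Delta)$ be the following poset.
Its points are the vertices of $\Delta$ and the unordered pairs $e$ of distinct \textit{non-adjacent} vertices.
The only strict inequalities are $e<x$ for $x\in e$.

Write $P=P(\Gamma(G))$, and put $[x]=\{x\}\in\Up(P)$ for each vertex $x$.
Let $H(G)$ be the Heyting subalgebra of $\Up(P)$ generated by the elements $[x]$.
We will use the requirements of Section \ref{sec:requirements} twice, once for $H(G)$ and once for $(H(G)_\bot,o)$, where the constant $o$ names the least element of $H(G)$.

\subsection{Verification}
The first lemma is known in the form of a description of the frames that refute linearity (see \cite{CZ97}).
We include an algebraic proof.

\begin{lemma}\label{lem:two}
Every variety of Heyting algebras that is not linear contains $H_5$ or $H_6$.
\end{lemma}
\begin{proof}
Suppose that $a,b$ are elements of a Heyting algebra with
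\begin{equation}\label{eq:pair}
a\to b=b,\qquad b\to a=a,\qquad a\vee b\neq1.
\end{equation}
Then $a$ and $b$ are incomparable, so $E=\{a\wedge b,\,a,\,b,\,a\vee b,\,1\}$ has five elements.
The identities
\[
x\to(y\wedge z)=(x\to y)\wedge(x\to z),\qquad (x\vee y)\to z=(x\to z)\wedge(y\to z)
\]
show that $E$ is closed under implication.
If $a\wedge b=0$, then $E$ is a subalgebra isomorphic to $H_5$.
If $\neg(a\wedge b)=0$, then $E\cup\{0\}$ is a subalgebra isomorphic to $H_6$.

If some member of the variety has an element $c$ with $\neg c\vee\neg\neg c\neq1$, then $a=\neg c$ and $b=\neg\neg c$ satisfy \eqref{eq:pair}, and $a\wedge b=0$.

Otherwise, choose a subdirectly irreducible member with elements $x,y$ such that $(x\to y)\vee(y\to x)\neq1$.
Put $a=x\to y$ and $b=y\to x$.
Then
\[
a\to b=\bigl(y\wedge(x\to y)\bigr)\to x=b,
\]
and symmetrically $b\to a=a$.
So \eqref{eq:pair} holds.
For $c=a\wedge b$ we have $\neg c\vee\neg\neg c=1$, and therefore $\neg c=1$ or $\neg\neg c=1$.
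That is, $c=0$ or $\neg c=0$.
\end{proof}

\begin{lemma}\label{lem:variety}
The algebra $H(G)$ lies in the variety generated by $H_5$, and $H(G)_\bot$ lies in the variety generated by $H_6$.
\end{lemma}
\begin{proof}
For each pair $e\in P$, the map $U\mapsto U\cap\up e$ is a homomorphism from $H(G)$ to $\Up(\up e)\cong H_5$.
Every vertex has a non-neighbor, so every point of $P$ lies in some $\up e$.
Hence these homomorphisms separate elements, and $H(G)$ embeds in a power of $H_5$.
Sending $\bot$ to $\bot$ extends them to homomorphisms from $H(G)_\bot$ to $H_6$, which also separate elements.
\end{proof}

\begin{lemma}\label{lem:heytingreq}
The structures $H(G)$ meet $R_1$ through $R_4$, and so do the structures $(H(G)_\bot,o)$.
The element $o$ is invariant in $H(G)_\bot$.
\end{lemma}
\begin{proof}
We begin with $R_1$ for $H(G)$.
Let $K$ be a finite set of vertices.
Let $\Delta_K$ be the subgraph of $\Gamma(G)$ induced on $K$, together with one new isolated vertex $*$.
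Define $\pi:P\to P(\Delta_K)$ as follows.
It fixes the vertices in $K$ and sends all other vertices to $*$.
It sends a pair $\{x,y\}$ that meets $K$ to the pair $\{\pi(x),\pi(y)\}$, and sends a pair disjoint from $K$ to the vertex $*$.
In each case $\pi(\up p)=\up\pi(p)$.
The map is onto, because each vertex in $K$ has a non-neighbor outside $K$.
So $\pi^{-1}$ is an embedding of Heyting algebras, and it sends $\{x\}$ to $[x]$ for $x\in K$.

It follows that two terms in the generators $[x]$, $x\in K$, are equal in $H(G)$ if and only if they are equal in the finite algebra $\Up(P(\Delta_K))$.
We can compute this finite algebra from $G$.
Listing the terms and removing repetitions therefore presents $H(G)$, uniformly in $G$.
If the value of such a term contains one vertex outside $K$, then it contains all of them.
So it can equal $[x]$ only for $x\in K$, and the set of generators is decidable.
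This gives $R_1$.
Every element is given by a term in the generators, which gives $R_3$.
An isomorphism of graphs induces an isomorphism of the posets $P$, which gives $R_4$.

For $R_2$, given a set $S$ of vertices, let $r(S)$ consist of $S$ and all pairs $e\in P$ with $e\subseteq S$.
Suppose that $U\in\Up(P)$ and that $S$ is the set of vertices in $U$.
Then $\neg U$ is the set of points with no vertex of $S$ above or equal to them, and so $\neg\neg U=r(S)$.
Thus the regular elements of $H(G)$ are exactly its elements of the form $r(S)$.
In particular, $[x]=r(\{x\})$ is regular.

Consider the quantifier-free formula $J(U,V)$ which says that $U$ and $V$ are nonzero and regular, that $U\wedge V=0$, and that $U\vee V$ is regular.
Write $U=r(S)$ and $V=r(T)$.
The first conditions say that $S$ and $T$ are nonempty and disjoint.
The last says that $r(S)\cup r(T)=r(S\cup T)$, which means that no pair $e\in P$ has one member in $S$ and one in $T$.
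So $J(U,V)$ holds exactly when $S$ and $T$ are nonempty and every vertex of $S$ is adjacent to every vertex of $T$.

Now $U=[x]$ for some vertex $x$ if and only if
\[
\exists V\,\exists V'\,\bigl(J(U,V)\text{ and }J(U,V')\text{ and }V\wedge V'=0\bigr).
\]
If $U=[x]$, we take $V=[y]$ and $V'=[y']$ for distinct neighbors $y,y'$ of $x$.
Conversely, the formula implies that $U=r(S)$ for a nonempty set $S$ whose members have two common neighbors.
There are no $4$-cycles, so $S$ is a singleton.
Finally, $x$ and $y$ are adjacent if and only if $J([x],[y])$ holds.

In $(H(G)_\bot,o)$, the set $H(G)$ is defined by $z\neq\bot$, and its operations are those of the larger algebra, with $o$ in place of $0$.
So the same formulas work after we restrict their variables to this set and replace $0$ by $o$.
The other three requirements are immediate.
The element $o$ is invariant because it is the least element above $\bot$.
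\end{proof}

\begin{lemma}\label{lem:linear}
Let $G_1$ consist of a directed $3$-cycle with an infinite directed ray leaving each of its three vertices.
No G\"odel algebra, expanded by finitely many constants, is effectively bi-interpretable with $G_1$.
\end{lemma}
\begin{proof}
The graph $G_1$ is uniformly computably categorical, since we can find the cycle and then follow the rays.
Its automorphism group is cyclic of order $3$.
Suppose that $(H,\bar c)$ is effectively bi-interpretable with $G_1$, where $H$ is a G\"odel algebra.
By Lemma \ref{lem:transfer}, $\Aut(H,\bar c)=\{1,\sigma,\sigma^2\}$, and orbits in $(H,\bar c)$ are existentially definable.

Choose $h$ moved by $\sigma$, and let $\bar h=(h,\sigma h,\sigma^2h)$.
Let $\phi$ be an existential formula that defines the orbit of $\bar h$.
This orbit consists of the three cyclic shifts of $\bar h$.
Let $H_0$ be the subalgebra generated by $\bar c$, $\bar h$, witnesses for $\phi(\bar h)$, and the images of these witnesses under $\sigma$ and $\sigma^2$.
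Then $H_0$ is finite and closed under $\sigma$, and $\phi(\bar h)$ holds in $(H_0,\bar c)$.

If $\tau\in\Aut(H_0,\bar c)$, then $\phi(\tau\bar h)$ holds in $(H_0,\bar c)$, and hence in $(H,\bar c)$.
So $\tau$ shifts $\bar h$ cyclically.
This defines a homomorphism from $\Aut(H_0,\bar c)$ to the cyclic group of order $3$.
It is onto, because $\sigma$ restricts to an automorphism of $(H_0,\bar c)$.

On the other hand, $H_0\cong\Up(Q)$, where $Q$ is a finite forest with its roots at the top.
Color each point of $Q$ by the set of constants that contain it.
Then $\Aut(H_0,\bar c)$ is the group of color-preserving automorphisms of $Q$.
Such a group is generated by involutions, by induction on the size of $Q$.
Indeed, for a single tree it is the group of the forest obtained by deleting the root.
For a forest with several trees, it is generated by the groups of the individual trees and by involutions that exchange two isomorphic trees.
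A group generated by involutions has no quotient of order $3$, which is a contradiction.
\end{proof}

\begin{lemma}[Main Verification Lemma]\label{lem:main2}
Let $\K$ be a variety of Heyting algebras.
\begin{enumerate}
\item If $H_5\in\K$, then every directed graph $G$ on $\omega$ is effectively bi-interpretable with $H(G)\in\K$.
\item If $H_6\in\K$, then every such $G$ is effectively bi-interpretable with $(H(G)_\bot,o)$, where $H(G)_\bot\in\K$ and $o$ is invariant.
\item If $\K$ contains neither algebra, then $\K$ is linear. No linear variety is universal.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) follow from Lemmas \ref{lem:variety}, \ref{lem:heytingreq} and \ref{lem:main1}.
Part (3) follows from Lemmas \ref{lem:two} and \ref{lem:linear}.
\end{proof}

This proves Theorem \ref{thm:heyting}.
We finish with the corollaries.

\begin{proof}[Proof of Corollary \ref{cor:hkss}]
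Choose a construction $\C$ for $\K$ as above, and let $\M$ be $\C(G)$ without its constant, if it has one.
The constant is invariant.
So each copy of $\M$ expands in exactly one way to a copy of $\C(G)$, the expansion has the same degree, and every isomorphism between copies of $\M$ preserves it.
We may therefore work with $\C(G)$ and with the functors from Lemma \ref{lem:main1}.

Both functors send $X$-computable copies to $X$-computable copies, which gives (1).
For $Y\geq_TX$, they send $Y$-computable isomorphisms between such copies to $Y$-computable isomorphisms.
The maps $\eta$ and $\varepsilon$ are $X$-computable on these copies.
So the functors induce mutually inverse bijections between the classes counted in (2).
The same argument applies with $u$ and $[u]$ named, since all of these maps respect the correspondence between vertices of the graph and centers.

For (3), let $U=\{[u]:u\in S\}$.
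If $g:G\to G'$ is an isomorphism onto a computable copy, then $\Phi(g)(U)=\{[v]:v\in g(S)\}$.
By $R_1$, this set has the same degree as $g(S)$, and is c.e.\ exactly when $g(S)$ is.
Conversely, let $f:\C(G)\to\M'$ be an isomorphism onto a computable copy.
Then $g=\Psi(f)\circ\eta_G$ maps $G$ onto the computable graph $\Psi(\M')$, and the computable isomorphism $\varepsilon_{\M'}$ carries $f(U)$ to $\Phi(g)(U)$.
This proves (3).

Finally, $\M$ has pairs of distinct comparable elements outside every finite set, so it is not automorphically trivial.
By Knight's theorem \cite{Kni86}, the degree spectrum of a structure that is not automorphically trivial is closed upward.
So if $G$ is not automorphically trivial, then (1) says that $G$ and $\M$ have the same degree spectrum.
Together with (2) and (3), this is the definition of completeness in \cite{HKSS02}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
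There are infinite computable directed graphs of every finite computable dimension \cite{Gon80,HKSS02}.
Computable categoricity of infinite computable directed graphs is $\Pi^1_1$-hard \cite{DKL15,HKSS02}.
For each noncomputable c.e.\ set $D$, Theorems 2.1 and 3.1 of \cite{GVV26} give infinite computable directed graphs with the two stated behaviors relative to $D$.
Apply Corollary \ref{cor:hkss}(2), first with $X=Y=\emptyset$ and then with $X=Y=D$.
For the index set, note that $R_1$ lets us compute an index for $\M$ from an index for $G$.
\end{proof}

\section{Open Questions and Future Work}
Lemma \ref{lem:linear} rules out effective bi-interpretability for G\"odel algebras, but its proof uses automorphism groups.
It does not decide the weaker properties in Corollary \ref{cor:hkss}.

\begin{question}
Is there a G\"odel algebra of finite computable dimension greater than $1$?
Is the class of G\"odel algebras HKSS-complete?
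\end{question}

Since a coding of all graphs is not available there, a direct construction in the style of \cite{GVV26} may be the better approach to the first part.

The proof of Lemma \ref{lem:constant} uses embeddings that do not preserve least and greatest elements.
Naming these elements might make the constant $m$ unnecessary.

\begin{question}
Is every countably infinite directed graph effectively bi-interpretable with a bounded distributive lattice in the language $\{\wedge,\vee,0,1\}$?
\end{question}

Finally, our lattices contain arbitrarily large finite Boolean algebras, and so are far from being linear orders.
It would be interesting to know how close to chains one can come.

\begin{question}
Is there a sublattice of a product of two linear orders whose computable dimension is finite and greater than $1$?
\end{question}

\end{document}
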